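\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\LARGE A Sharp Threshold for Identifiability in Infinite\\[4pt] Location-Scale Gaussian Mixture Models}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how fast the weights of a countable Gaussian mixture must decay for the mixing measure to be identifiable, when each component has its own unknown mean and covariance. Suppose that the parameters lie in a compact set and that the mass outside the $k$ heaviest components is $O(e^{-\phi(k)})$. In every dimension, we prove that the model is identifiable if and only if $\sum_k\phi(k)k^{-3/2}=\infty$. No separation of the components is assumed. When the series converges, even a single Gaussian is a non-trivial mixture with the prescribed decay. For $\phi(k)=bk^\beta$ with $1/2<\beta<1$, we show that the minimax rate for estimating the mixing measure in Wasserstein distance is exactly $(\log n)^{-(2\beta-1)/(4\beta)}$. We also find the critical growth rate of the means when the parameters are unbounded. The main tool is a new inequality for the level sets of a solution of the heat equation with finitely many point sources.
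\end{abstract}

\section{Introduction}

The location-scale Gaussian mixture is a standard model for density estimation and clustering. It takes observations $X_1,\dots,X_n\in\R^d$ to be independent with density
\[
p_G(x)=\int\mathcal N(x\mid\mu,\Sigma)\,G(d\mu,d\Sigma),
\]
where the \emph{mixing measure} $G$ describes the latent subpopulations. In Bayesian nonparametrics, $G=\sum_kw_k\delta_{(\mu_k,\Sigma_k)}$ has infinitely many atoms, and these are typically dense in the parameter space \citep{ferguson,escobar}. To interpret the components, one must know that $p_G$ determines $G$.

This fails for unrestricted $G$. \citet{le} trace the failure to the heat equation satisfied by the kernel, and prove that no estimator is uniformly consistent even over discrete mixing measures. They ask which constraints restore identifiability and consistent estimation. The constraints studied so far restrict the \emph{positions} of the atoms, for instance by imposing a common covariance. Stick-breaking priors, however, leave the positions free and control the \emph{weights}. We give a complete answer to the identifiability question for constraints on the tails of the weights.

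\subsection{Contributions of the article}

Let $\tau_k(G)$ be the mass of $G$ outside its $k$ heaviest atoms. First, Theorem~\ref{thm:main} shows that on a compact parameter space the constraint $\tau_k(G)=O(e^{-\phi(k)})$ gives an identifiable model if and only if
\begin{equation}\label{eq:crit}
\sum_{k\ge1}\frac{\phi(k)}{k^{3/2}}=\infty .
\end{equation}
Thus tails of order $\exp(-\sqrt k/\log k)$ guarantee identifiability, whereas a single Gaussian can be written as a mixture of other Gaussians with tails of order $\exp(-\sqrt k/\log^2k)$. The positive half rests on Theorem~\ref{thm:level}. Roughly, it says that $K$ point sources per unit time cannot force a solution of the heat equation to decay in space at an exponential rate larger than order $\sqrt K$. This is the origin of the square root.

Second, Theorem~\ref{thm:rate} gives an inverse bound and the exact minimax rate for stretched-exponential tails. The exponent of the rate does not depend on $d$, and it tends to zero at the threshold.

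Third, Theorem~\ref{thm:unbounded} removes compactness. In particular, there is a single identifiable class that almost surely contains the realization of every Dirichlet process whose base measure gives the means a finite second moment. Nothing is assumed about the covariances.

Section~\ref{sec:notation} sets up notation and Section~\ref{sec:lit} discusses earlier work. Sections~\ref{sec:threshold} and~\ref{sec:beyond} state the results, and Section~\ref{sec:disc} lists what remains open. All proofs are in the Supplementary Material.

\section{Notation and preliminary concepts}\label{sec:notation}

A parameter is a pair $\theta=(\mu,\Sigma)$ with $\mu\in\R^d$ and $\Sigma$ positive definite. We use the Euclidean norm on $\mu$ and the Frobenius norm on $\Sigma$, and write $W_1$ for the resulting Wasserstein distance. Throughout, $\Theta$ is a compact set of parameters with non-empty interior $\Theta^\circ$, and $\mathcal P(\Theta)$ is the set of probability measures on it. A class of mixing measures is \emph{identifiable} if $G\mapsto p_G$ is injective on it. The Lebesgue measure of a set $A$ is $|A|$. Positive constants $c,C$ may change from line to line.

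For a finite signed measure $\sigma$, with total variation norm $\|\sigma\|$, put
\[
\tau_k(\sigma):=\inf\{|\sigma|(S^c):\#S\le k\}.
\]
Then $\tau_{k+l}(\sigma+\sigma')\le\tau_k(\sigma)+\tau_l(\sigma')$, and $\tau_k$ does not increase when $\sigma$ is replaced by an image measure.

Let $\Gamma(x,t):=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ for $t>0$, and $\Gamma(x,t):=0$ for $t\le0$. The \emph{heat potential} of a finite signed measure $\sigma$ on $\R^2$ is $u=\Gamma*\sigma$. It solves $u_t-u_{xx}=\sigma$ in the sense of distributions. For every $t$ and every bounded rectangle $D$,
\begin{equation}\label{eq:basic}
\int|u(x,t)|\,dx\le\|\sigma\|,\qquad \iint_D(|u|+|u_x|)\le C_D\|\sigma\|.
\end{equation}
Moreover, $|u|+|u_x|\le C\|\sigma\|$ at distance at least one from the support of $\sigma$. We also set
\[
F_\sigma(z):=\int e^{zy-z^2s}\,\sigma(dy,ds)
\]
for those $z\in\mathbb C$ for which the integral converges.

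Mixtures are linked to heat potentials by the projections $\pi_\omega(\mu,\Sigma):=(\omega^\top\mu,-\frac12\omega^\top\Sigma\omega)$, where $\omega\in\R^d\setminus\{0\}$. If $\sigma$ is the image of $G-G'$ under $\pi_\omega$, then $F_\sigma(i\xi)$ is the difference of the characteristic functions of $p_G$ and $p_{G'}$ at $\xi\omega$. Hence
\begin{equation}\label{eq:cf}
|F_\sigma(i\xi)|\le\|p_G-p_{G'}\|_1,\qquad\xi\in\R.
\end{equation}
A non-zero polynomial vanishes only on a null set, so $\pi_\omega$ is injective on any given countable set for almost every $\omega$.

\section{Relation to existing work}\label{sec:lit}

Finite Gaussian mixtures are identifiable \citep{teicher63,yakowitz}, while general ones are not \citep{teicher60}. \citet{le} explain the second fact, and its analogues for many other kernels, through differential equations in the parameter. Their non-identifiable measures are absolutely continuous. Their minimax bound for discrete measures follows by approximation and does not produce two discrete measures with the same density.

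The closest work is that of \citet{nn}, who study, for $d=1$, the compact sets $S$ for which $\mathcal P(S)$ is identifiable. They associate a compactly supported heat potential to each signed measure with zero mixture, and they represent a Gaussian by a measure on the sides and bottom of a rectangle. We use both devices. Their results cover mixing measures whose atoms have countable closure. However, an identifiable $S$ must have empty interior, so support conditions cannot handle atoms that are dense in an open set. They also correct an earlier claim of \citet{bruni} about measures on curves.

Wasserstein rates for infinite mixing measures were obtained by \citet{nguyen13} for location mixtures, and by \citet{bariletto} for mixtures with one unknown covariance shared by all components. We know of no earlier minimax rate for infinitely many components with freely varying means and covariances.

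Our question has a classical analogue in complex analysis. \citet{wolff} found a non-trivial series $\sum_kA_k/(z-z_k)$ that vanishes outside a disc containing its poles. After work of Denjoy, Beurling and others, \citet{sibilev} found the sharp condition on a decreasing majorant $\varepsilon_k$ of $|A_k|$ that rules this out, in terms of the series $\sum_kk^{-2}\log(1/\varepsilon_k)$. This theory suggested the form of \eqref{eq:crit}. In the complex setting one can remove poles by multiplying by a polynomial, an operation that is not available for the heat equation. We use instead a Lyapunov functional of the type introduced by \citet{zelenyak} and \citet{matano}; see \citet{fiedler} for an account. The new point is to localize the functional to a band of levels, in such a way that each point source raises it by a bounded amount, whatever its strength. Our constructions also use discretization by moment matching, familiar from \citet{gv}, and Euler's summation method.

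\section{The identifiability threshold}\label{sec:threshold}

\subsection{A necessary and sufficient condition}

\begin{definition}
For a non-decreasing, unbounded $\phi:\mathbb N\to[0,\infty)$, let $\mathcal D_\phi$ be the set of $G\in\mathcal P(\Theta)$ such that $\tau_k(G)=O(e^{-\phi(k)})$. The implied constant may depend on $G$.
\end{definition}

\begin{theorem}\label{thm:main}
In every dimension $d\ge1$, the class $\mathcal D_\phi$ is identifiable if and only if \eqref{eq:crit} holds. More precisely:
\begin{enumerate}
\item[(a)] If \eqref{eq:crit} holds, $G,G'\in\mathcal D_\phi$ and $p_G=p_{G'}$, then $G=G'$.
\item[(b)] If \eqref{eq:crit} fails, then for every $\theta_0\in\Theta^\circ$ and every neighborhood $U$ of $\theta_0$ there is $G\in\mathcal D_\phi$, supported in $U$, with $G(\{\theta_0\})=0$ and $p_G=\mathcal N(\cdot\mid\theta_0)$.
\end{enumerate}
\end{theorem}

Only monotonicity is required of $\phi$. By part (b), below the threshold every finite mixture with an atom in $\Theta^\circ$ has a second representation in $\mathcal D_\phi$.

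\subsection{A level-set inequality for heat potentials}

The positive results of the article all derive from the next inequality. It involves neither the positions nor the strengths of the sources.

\begin{theorem}\label{thm:level}
Let $u$ be the heat potential of a signed measure supported on at most $K$ points. For $\kappa,r>0$ put
\[
R_\kappa:=(u^2+\kappa^{-2}u_x^2)^{1/2},\qquad \mathcal T_\kappa(r):=\{t:\sup_xR_\kappa(x,t)>r\}.
\]
Then, for $0<r<r'$,
\[
|\mathcal T_\kappa(r')|\le\frac{\kappa\,|\{(x,t):r<R_\kappa(x,t)<r'\}|}{2\log(r'/r)}+\frac{\pi K}{\kappa^2}.
\]
\end{theorem}

To see how \eqref{eq:crit} arises, suppose that $p_G=p_{G'}$ with $G\neq G'$. The associated potential is non-zero and has bounded support. It is approximated within $e^{-\phi(4^j)}$ by the potential of about $4^j$ sources. Taking $\kappa\asymp2^j$, we find that the levels between $e^{-\phi(4^j)}$ and $e^{-\phi(4^{j-1})}$ occupy an area of order at least $2^{-j}\{\phi(4^j)-\phi(4^{j-1})\}$. These areas must have a finite sum, which contradicts \eqref{eq:crit}. Appendix~\ref{app:a} makes this precise.

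\subsection{Examples}

\paragraph{Stretched-exponential tails.} For $\phi(k)=bk^\beta$ with $b,\beta>0$, the class $\mathcal D_\phi$ is identifiable exactly when $\beta\ge1/2$. If $\phi(k)=\sqrt k/(\log k)^p$ for large $k$, it is identifiable exactly when $p\le1$.

\paragraph{Dirichlet process weights.} Let $w_k=V_k\prod_{l<k}(1-V_l)$, with $V_l$ independent and identically distributed in $(0,1)$. This includes the Dirichlet process \citep{sethuraman}. Since $\tau_k(G)\le\prod_{l\le k}(1-V_l)$, the tails decay exponentially almost surely, by the law of large numbers. All such priors on $\Theta$ are therefore concentrated on the identifiable class given by $\phi(k)=\sqrt k$.

\paragraph{Polynomial tails.} No constraint of the form $\tau_k(G)=O(k^{-p})$ gives an identifiable class, however large $p$ is.

\subsection{Consequences for statistical estimation}

Fix $B,b>0$ and let $\mathcal G_\beta:=\{G\in\mathcal P(\Theta):\tau_k(G)\le Be^{-bk^\beta}\text{ for all }k\ge1\}$.

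\begin{theorem}\label{thm:rate}
The following hold, with constants depending only on $d,\Theta,B,b,\beta$.
\begin{enumerate}
\item[(a)] Let $\beta>1/2$. If $G,G'\in\mathcal G_\beta$ and $\|p_G-p_{G'}\|_1\le\varepsilon\le1/2$, then
\[
W_1(G,G')\le C\{\log(1/\varepsilon)\}^{-\frac{2\beta-1}{4\beta}}.
\]
\item[(b)] Let $1/2<\beta<1$. As $n\to\infty$,
\[
\inf_{\widehat G_n}\sup_{G\in\mathcal G_\beta}\mathbb E_G\big[W_1(\widehat G_n,G)\big]\asymp(\log n)^{-\frac{2\beta-1}{4\beta}},
\]
where the infimum is over all estimators based on $X_1,\dots,X_n$.
\end{enumerate}
\end{theorem}

By (a), any estimator with values in $\mathcal G_\beta$ whose density has polynomially small $L^1$ risk is minimax optimal for the mixing measure when $1/2<\beta<1$. A minimum distance estimator is one example.

\section{Beyond compact parameter spaces}\label{sec:beyond}

Base measures used in practice, such as the normal-inverse-Wishart, have unbounded support. Identifiability then depends on a balance between the decay of the weights and the growth of the means.

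\begin{definition}
For $\beta>1/2$, let $\mathcal U_\beta$ be the set of probability measures that can be written as $\sum_kw_k\delta_{(\mu_k,\Sigma_k)}$ with $w_k\ge0$,
\[
w_k=O(e^{-bk^\beta})\ \text{ for some }b>0,\qquad\|\mu_k\|=o(k^{\beta-1/2}).
\]
The positive definite matrices $\Sigma_k$ are arbitrary.
\end{definition}

\begin{theorem}\label{thm:unbounded}
(a) For every $\beta>1/2$, the class $\mathcal U_\beta$ is identifiable. (b) For $1/2<\beta<1$, it ceases to be identifiable if $o(k^{\beta-1/2})$ is replaced by $O(k^{\beta-1/2})$.
\end{theorem}

If the $\mu_k$ are identically distributed with finite second moment, the Borel--Cantelli lemma gives $\|\mu_k\|=o(\sqrt k)$ almost surely. A Dirichlet process with such a base measure is therefore concentrated on $\mathcal U_1$.

\section{Discussion}\label{sec:disc}

Under a constraint on the tails of the weights, the heat equation obstructs identifiability exactly when the series in \eqref{eq:crit} converges. Dirichlet process weights lie well inside the identifiable range.

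Two questions are left open. The first is statistical. We have not determined the minimax rate for $\beta=1/2$ or $\beta\ge1$. Nor have we proved contraction of the Dirichlet process posterior, since applying Theorem~\ref{thm:rate}(a) requires posterior control of the tails $\tau_k$. The second concerns other kernels. The location-scale Student-$t$ kernel satisfies an elliptic equation \citep{le}, and Sibilev's theorem suggests that $k^{-3/2}$ should then be replaced by $k^{-2}$. It would be interesting to know whether the type of the equation determines the threshold in general.

\clearpage
\begin{center}{\bf\LARGE Supplementary Material}\end{center}
\appendix

Appendix~\ref{app:main} proves the theorems, starting with Theorem~\ref{thm:level}. Appendix~\ref{app:aux} contains five lemmas, which use no result of the main text other than Theorem~\ref{thm:level}.

The constructions use the following notation. Let $\cH$ be the space of smooth real solutions of $v_t=v_{xx}$ on $\R^2$. It contains the constants, and the real and imaginary parts of
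\[
v_\xi(x,t):=e^{ix\xi-t\xi^2},\qquad\xi\in\R.
\]
For a rectangle $Q=[-a,a]\times[t_0,t_1]$, let $\partial'Q$ be the union of its bottom and its two vertical sides. Given $\theta_0=(\mu_0,\Sigma_0)$ and $s>0$, put
\[
\iota_s(x,t):=(\mu_0+sxe_1,\ \Sigma_0+2s^2t\,e_1e_1^\top),
\]
where $e_1$ is the first basis vector. The characteristic function of $\mathcal N(\cdot\mid\iota_s(x,t))$ at $\xi\in\R^d$ equals that of $\mathcal N(\cdot\mid\theta_0)$ multiplied by $v_{s\xi_1}(x,t)$. Note that under $\iota_s$ the variance increases with $t$, whereas under $\pi_\omega$ it decreases.

\section{Proofs of the results in the main text}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:level}}

Replacing $u$ by $u(x/\kappa,t/\kappa^2)$, which is again a potential of $K$ sources, we may assume $\kappa=1$. Write $R=R_1$ and $\mathcal T=\mathcal T_1(r')$.

\medskip\noindent\emph{Step 1: A Lyapunov functional.}
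Take a non-zero $\psi\in C_c^\infty((r,r'))$ with $0\le\psi\le1$, and let $I:=\int\psi(\varrho)\varrho^{-1}d\varrho$. For $(y,p)\in\R^2$ and $\varrho=(y^2+p^2)^{1/2}$, define
\[
A(y,p):=\frac{\psi(\varrho)}{\varrho^2},\qquad
L(y,p):=\int_0^p(p-q)A(y,q)\,dq-\int_0^yqA(q,0)\,dq .
\]
Then $L$ is smooth, $L=0$ for $\varrho\le r$, and $L_{pp}=A$. Since $A$ is radial, $pA_y=yA_p$. Therefore
\[
L_y-pL_{yp}=-\int_0^pqA_y(y,q)\,dq-yA(y,0)=-yA(y,p).
\]
The function $m(y):=\int_0^\infty A(y,q)\,dq$ is bounded and satisfies
\begin{equation}\label{eq:m}
L(y,p)\le m(y)|p|,\qquad\int_\R m(y)\,dy=\pi I .
\end{equation}
Set $E(t):=\int_\R L(u,u_x)\,dx$. The set $\{R>r\}$ is bounded, so the integrand has bounded support and $E(t)=0$ for large $|t|$. The function $E$ is left-continuous, and it is smooth except at the times of the sources.

\medskip\noindent\emph{Step 2: Decrease between sources.}
At any other time, integration by parts and $u_t=u_{xx}$ give
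\[
-E'(t)=-\int(L_y-u_xL_{yp}-u_{xx}L_{pp})\,u_t\,dx=\int\frac{\psi(R)}{R^2}\,Z(Z-u)\,dx,\qquad Z:=u+u_{xx}.
\]
Since $RR_x=u_xZ$, we have $|R_x|\le|Z|$ where $R>0$. Also $|u|\le R$ and $(|Z|-R)^2\ge0$, so
\[
Z(Z-u)\ge Z^2-R|Z|\ge R|Z|-R^2\ge R|R_x|-R^2 .
\]
If $t\in\mathcal T$, then $R(\cdot,t)$ exceeds $r'$ somewhere and tends to zero at $\pm\infty$, whence $\int\psi(R)|R_x|R^{-1}dx\ge2I$. It follows that
\begin{equation}\label{eq:diss}
-E'(t)\ge2I\,\mathbf 1_{\mathcal T}(t)-\int\psi(R)\,dx .
\end{equation}

\medskip\noindent\emph{Step 3: Increase at a source.}
Suppose that exactly $l$ sources, located at $x_1,\dots,x_l$, act at time $t_*$. Consider $t=t_*+s$ with $s\downarrow0$, and let $J_k:=[x_k-s^{1/4},x_k+s^{1/4}]$. Outside $J_k$, both $\Gamma(x-x_k,s)$ and its $x$-derivative tend to zero uniformly. So the integral of $L(u,u_x)$ over the complement of $\bigcup_kJ_k$ tends to $E(t_*)$.

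On $J_k$, write $u=g+f$, where $g$ is the contribution of the $k$th source and $|f_x|\le C$ uniformly in $s$. Then $|u_x|\le\operatorname{sgn}(g_x)u_x+2C$. The sign of $g_x$ is constant on each half of $J_k$, and $|\int m(u)u_x\,dx|\le\pi I$ over any interval. By \eqref{eq:m},
\[
\int_{J_k}L(u,u_x)\,dx\le2\pi I+O(s^{1/4}).
\]
Thus $\limsup_{s\downarrow0}E(t_*+s)\le E(t_*)+2\pi Il$.

\medskip\noindent\emph{Step 4: Conclusion.}
Integrate \eqref{eq:diss} over each of the intervals into which the source times divide $\R$, and add. By Step 3,
\[
2I|\mathcal T|\le|\{r<R<r'\}|+2\pi IK .
\]
Letting $\psi$ increase to the indicator of $(r,r')$ gives $I\to\log(r'/r)$ and proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{app:a}

Suppose that $G\ne G'$ belong to $\mathcal D_\phi$ and $p_G=p_{G'}$. Put $\phi_j:=\phi(4^j)$. By monotonicity, \eqref{eq:crit} is equivalent to $\sum_j2^{-j}\phi_j=\infty$. We show that this sum is finite.

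\medskip\noindent\emph{Step 1: Reduction to a potential.}
Choose $\omega$ so that $\pi_\omega$ is injective on the atoms of $G$ and $G'$. The image $\sigma$ of $G-G'$ is non-zero and is supported in $[-a,a]\times[-a,0]$ for some $a\ge1$. By \eqref{eq:cf}, the entire function $F_\sigma$ vanishes identically. The potential $u$ of $\sigma$ then vanishes for $|x|>a$, by Lemma~\ref{lem:contour}. It vanishes for $t>0$, since there $\int e^{i\xi x}u(x,t)\,dx=e^{-t\xi^2}F_\sigma(i\xi)$. It also vanishes for $t<-a$. Hence $u=0$ outside $D:=[-2a,2a]^2$. Since $\sigma\ne0$, we have $u\ne0$ in $L^1(D)$.

Let $u_j$ be the potential of the $2\cdot4^j$ heaviest atoms of $\sigma$. Put $S:=|u|+|u_x|$ and $S_j:=|u_j|+|\partial_xu_j|$. The omitted mass is $O(e^{-\phi_j})$, so
\begin{equation}\label{eq:approx}
S_j\le Ce^{-\phi_j}\ \text{ outside }D,\qquad\iint_D(|u-u_j|+|S-S_j|)\le Ce^{-\phi_j}.
\end{equation}
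In particular $u_j\to u$ in $L^1(D)$. So there are $\delta,T>0$ with $|\{t:\sup_x|u_j(x,t)|>\delta\}|\ge T$ for all large $j$.

\medskip\noindent\emph{Step 2: The area of a band of levels.}
Let $\kappa_j:=\kappa_02^j$, where $\kappa_0\ge1$ and $2\pi/\kappa_0^2\le T/2$. Let $R^{(j)}$ be the function $R_{\kappa_j}$ associated with $u_j$, so that $R^{(j)}\le S_j\le2\kappa_jR^{(j)}$. Consider the disjoint, possibly empty, intervals
\[
I_j:=\{\lambda:\max(j,\phi_{j-1}/5)<\lambda\le\phi_j/5\}.
\]
The following holds for all large $j$ and all $\lambda\in I_j$. Since $e^{-\lambda}<\delta$, Theorem~\ref{thm:level} shows that
\[
\mathcal B:=\{e^{-2\lambda}<R^{(j)}<e^{-\lambda}\}\quad\text{satisfies}\quad|\mathcal B|\ge T\lambda/\kappa_j .
\]
As $e^{-\phi_j}\le e^{-5\lambda}$, the first bound in \eqref{eq:approx} gives $\mathcal B\subset D$. The second gives $|S-S_j|\le e^{-3\lambda}$ on $D$, except on a set of area at most $Ce^{-2\lambda}\le T\lambda/(2\kappa_j)$. On the rest of $\mathcal B$, using $2^j\le e^{0.7\lambda}$,
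\[
e^{-3\lambda}<e^{-2\lambda}-e^{-3\lambda}\le S\le2\kappa_je^{-\lambda}+e^{-3\lambda}<e^{-\lambda/4}.
\]
Therefore $V(\lambda):=|D\cap\{e^{-3\lambda}<S<e^{-\lambda/4}\}|\ge c\lambda2^{-j}$.

\medskip\noindent\emph{Step 3: Summation.}
Tonelli's theorem gives $\int_0^\infty V(\lambda)\lambda^{-1}d\lambda\le|D|\log12$. Hence $\sum_j2^{-j}|I_j|<\infty$. Since $|I_j|\ge(\phi_j-\phi_{j-1})/5-j$, we conclude that
\[
\sum_{j\ge0}2^{-j}\phi_j=2\phi_0+2\sum_{j\ge1}2^{-j}(\phi_j-\phi_{j-1})<\infty .
\]
This contradicts \eqref{eq:crit}.\qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Write $Q(a):=[-a,a]\times[-a,0]$. We construct a probability measure $H$ on $Q(2)$, with no atom at the origin, such that $\tau_k(H)=O(e^{-\phi(k)})$ and $\int v\,dH=v(0,0)$ for all $v\in\cH$. Then $\int v_\xi\,dH=1$ for all $\xi$, and the image of $H$ under $\iota_s$ has the required properties for small $s$.

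\medskip\noindent\emph{Step 1: A Harnack bound.}
There is an absolute constant $C_1\ge1$ with the following property. If $a\ge1$, $\delta>0$, $a+2\delta\le2$, $0<s<1$, and $v\in\cH$ is non-negative on $Q(a+2\delta)$, then
\begin{equation}\label{eq:harnack}
v\le\exp\{C_1(s^{-1}+\delta^{-2})\}\,v(0,0)\quad\text{on }Q(a+\delta)\cap\{t\le-s\}.
\end{equation}
Indeed, the parabolic Harnack inequality \citep{moser} states that $v(y',t'-r^2)\le Cv(y,t')$ whenever $|y'-y|\le r$ and $v\ge0$ on $[y-2r,y+2r]\times[t'-2r^2,t']$. Divide the segment from $(0,0)$ to $(x,t)$ into $l=\lceil4/s+8/\delta^2\rceil$ equal steps, and take $r^2=|t|/l$. Then $|x|/l\le r\le\delta/2$, so the inequality applies at each step.

\medskip\noindent\emph{Step 2: Parameters.}
Let $C_0$ be the integer in Lemma~\ref{lem:compress}, and set
\[
m_j:=\big\lceil12C_1\phi(7C_04^{j+1})+2^{3j/4}\big\rceil,\quad\delta_j:=m_j2^{-j},\quad s_j:=3C_1/m_j,\quad\gamma_j:=e^{-m_j/3}.
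\]
Since \eqref{eq:crit} fails, $\sum_j\delta_j<\infty$. Also $\delta_j^{-2}\le2^{j/2}=o(m_j)$ and $m_{j+1}-m_j\to\infty$. Choose $j_0$ so that $\sum_{j\ge j_0}\delta_j\le1/2$ and, for all $j\ge j_0$,
\[
s_j<1,\qquad C_1\delta_j^{-2}\le m_j/3,\qquad2\gamma_{j+1}\le\gamma_j\le1/2 .
\]
Put $a_{j_0}:=1$ and $a_{j+1}:=a_j+2\delta_j\le2$.

\medskip\noindent\emph{Step 3: Induction.}
We choose non-negative measures $H_j$ on $\partial'Q(a_j)$ so that the functionals $\Lambda_jv:=v(0,0)-\sum_{j_0\le i<j}\int v\,dH_i$ satisfy
\begin{equation}\label{eq:inv}
\Lambda_jv\ge2\gamma_jv(0,0)\quad\text{for all }v\in\cH\text{ with }v\ge0\text{ on }Q(a_j).
\end{equation}
This holds for $j=j_0$. Assume it for $j$. By Lemma~\ref{lem:compress}(a), there is a measure $\rho\ge0$ on $\partial'Q(a_j)$, of mass at most one, with $\Lambda_jv=2\gamma_jv(0,0)+\int v\,d\rho$ on $\cH$. Let $\rho'$ and $\rho''$ be its restrictions to $\{t\le-s_j\}$ and $\{t>-s_j\}$.

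Apply Lemma~\ref{lem:compress}(b) to $\rho'$ on $Q(a_j)\cap\{t\le-s_j\}$, with parameters $\delta_j$ and $m_j$. We obtain $H_j\ge0$ with the same mass as $\rho'$ and at most $5C_04^j$ atoms. If $v\ge0$ on $Q(a_{j+1})$, then by \eqref{eq:harnack},
\[
\Big|\int v\,d(\rho'-H_j)\Big|\le e^{-m_j}e^{2m_j/3}v(0,0)=\gamma_jv(0,0).
\]
Hence $\Lambda_{j+1}v\ge\gamma_jv(0,0)\ge2\gamma_{j+1}v(0,0)$, which is \eqref{eq:inv} for $j+1$.

\medskip\noindent\emph{Step 4: The remaining mass.}
Take $v=\cosh(zx)e^{z^2t}$ with $z=1/(2s_j)$. This function is positive, so $\int v\,d\rho\le\Lambda_jv\le1$. On the support of $\rho''$ we have $|x|\ge1$ and $t\ge-s_j$, so $v\ge\frac12e^{1/(4s_j)}$ there. Thus
\[
0\le\Lambda_{j+1}1=2\gamma_j+\|\rho''\|\le4e^{-m_j/(12C_1)}\le4\exp\{-\phi(7C_04^{j+1})\}.
\]
By positivity, $|\Lambda_jv|\le(\Lambda_j1)\sup_{Q(2)}|v|\to0$. So $H:=\sum_jH_j$ is a probability measure with $\int v\,dH=v(0,0)$ on $\cH$, and it has no atom at the origin. The measures $H_{j_0},\dots,H_j$ have at most $7C_04^j$ atoms in total. For $7C_04^j\le k<7C_04^{j+1}$ we obtain $\tau_k(H)\le\Lambda_{j+1}1\le4e^{-\phi(k)}$.\qed

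\subsection{Proof of Theorem~\ref{thm:rate}(a)}

Put $L:=\log(1/\varepsilon)$, $\eta:=L^{-(2\beta-1)/(4\beta)}$ and $\Delta:=G-G'$. Since $\Theta$ is bounded, we may assume that $L$ is large. Fix $a\ge1$ such that $\pi_\omega(\Theta)\subset[-a,a]^2$ whenever $0<\|\omega\|\le1$, and let $D:=[-2a,2a]^2$.

\medskip\noindent\emph{Step 1: A bound for each projection.}
Let $\sigma$ be the image of $\Delta$ under such a $\pi_\omega$, and let $u$ be its potential. For $Z\ge1$ we have $|F_\sigma|\le2e^{6aZ^2}$ on $\{|z|\le2Z\}$, and $|F_\sigma|\le\varepsilon$ on the imaginary axis. In each half-disc $\{|z|<2Z,\ \pm\operatorname{Re}z>0\}$, the harmonic measure of the diameter, seen from a point with $|z|\le Z$, is at least an absolute constant $c_0$. The two-constants theorem gives $|F_\sigma|\le2\varepsilon^{c_0}e^{6aZ^2}$ on $\{|z|\le Z\}$. Taking $Z^2=c_0L/(12a)$ in Lemma~\ref{lem:contour}, we get
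\[
|u|+|u_x|\le Ce^{-c\sqrt L}\qquad\text{for }|x|\ge2a.
\]

There is $K\le CL^{1/(2\beta)}$ with $\tau_K(\sigma)\le e^{-\sqrt L}$. The potential of the $K$ heaviest atoms of $\sigma$ satisfies a bound of the same form. Apply Lemma~\ref{lem:confine} to it, with $w=2a$ and $\ell=c'\sqrt L$, and use \eqref{eq:basic} for the remaining atoms. This gives
\[
\iint_D|u|\le CK/L+Ce^{-c\sqrt L}\le C\eta^2 .
\]
For smooth $g$ supported in $D$, it follows that
\begin{equation}\label{eq:smooth}
\Big|\int g\circ\pi_\omega\,d\Delta\Big|=\Big|\iint u\,(g_t+g_{xx})\Big|\le C\eta^2\|g\|_{C^2}.
\end{equation}

\medskip\noindent\emph{Step 2: Choice of the projection.}
By the inequality of \citet{brudnyi}, a non-zero polynomial $P$ of degree at most two on the unit ball of $\R^d$ satisfies $|P|\le\delta\sup|P|$ on at most a fraction $C_d\delta^{1/2}$ of the ball. For $\theta\ne\theta'$, one coordinate of $\omega\mapsto\pi_\omega(\theta)-\pi_\omega(\theta')$ is such a polynomial with supremum at least $c\|\theta-\theta'\|$. By a union bound, for every set $S\subset\Theta$ of at most $k$ points there is $\omega$ with $0<\|\omega\|\le1$ and
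\[
\|\pi_\omega(\theta)-\pi_\omega(\theta')\|\ge ck^{-4}\|\theta-\theta'\|,\qquad\theta,\theta'\in S.
\]

\medskip\noindent\emph{Step 3: Lipschitz test functions.}
Let $f$ be $1$-Lipschitz on $\Theta$ and put $q(y):=\Delta(\{f>y\})$. Then $\int f\,d\Delta=\int q(y)\,dy$ and $|q|\le1$. Moreover, $q$ vanishes outside an interval of length $\operatorname{diam}\Theta$.

Given $\lambda\in(0,1)$, choose a set $S$ of $k\le C\log^2(2/\lambda)$ points with $|\Delta|(S^c)\le\lambda/2$, and take $\omega$ from Step 2. Suppose that $y$ is at distance at least $h\in(0,1]$ from $f(S)$. The projections of $S\cap\{f>y\}$ and $S\cap\{f<y\}$ are then at least $ck^{-4}h$ apart. So there is a smooth $g:\R^2\to[0,1]$, supported in $D$, that equals one on the first and zero on the second, with $\|g\|_{C^2}\le Ck^8h^{-2}$. By \eqref{eq:smooth},
\[
|q(y)|\le\lambda/2+Ck^8\eta^2h^{-2},
\]
which is at most $\lambda$ for $h=C'k^4\eta\lambda^{-1/2}$. If this $h$ is at most one, we conclude that $|\{|q|>\lambda\}|\le2kh$. Otherwise $|\{|q|>\lambda\}|\le h\operatorname{diam}\Theta$. Integrating over $\lambda$,
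\[
\int|q(y)|\,dy\le C\eta\int_0^1\lambda^{-1/2}\log^{10}(2/\lambda)\,d\lambda\le C\eta .
\]
Kantorovich--Rubinstein duality completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:rate}(b)}

\emph{Step 1: Upper bound.}
The densities $p_G$ with $G\in\mathcal P(\Theta)$, and their gradients, have a common Gaussian envelope. By the usual bias and variance bounds, the Gaussian kernel estimator $\widehat p$ with bandwidth $n^{-1/(d+2)}$ satisfies $\mathbb E_G\|\widehat p-p_G\|_1\le Cn^{-1/(d+2)}$, uniformly in $G$. Let $\widehat G_n$ be the first element of a fixed dense sequence in $\mathcal G_\beta$ that minimizes the $L^1$ distance to $\widehat p$ within $1/n$. Then $\mathbb E_G\|p_{\widehat G_n}-p_G\|_1\le Cn^{-1/(d+2)}$ on $\mathcal G_\beta$. Markov's inequality and part (a), with $\varepsilon=n^{-1/(2d+4)}$, give the upper bound.

\medskip\noindent\emph{Step 2: An approximate representation of a Gaussian.}
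Take $C_\beta$, $H_j$ and $\rho_j$ from Lemma~\ref{lem:cascade}, with $M$ to be fixed in Step 3. Fix $\gamma\in(\beta,1)$. For a large integer $J$, put
\[
K:=2^J,\qquad h:=4C_\beta^2/K,\qquad N:=\lceil K^{2\beta}\rceil .
\]
No constant below depends on $J$. With $\lambda_{x,t}$ from Lemma~\ref{lem:lattice}, define
\[
\lambda:=\int\lambda_{x,t}\,\rho_J(dx,dt),\qquad\sigma:=H_0+\dots+H_{J-1}+\lambda .
\]
On the support of $\rho_J$ we have $|x|/\sqrt h\le MK^\beta/2$ and $|\lfloor t/h\rfloor|\le MK$. Since $\|\rho_J\|\le e^{-MK^\beta}$, we get $\|\lambda\|\le Ce^{-MK^\beta/2}$. For $|j|\ge2MK$, the mass of $|\lambda|$ at $(\pm\sqrt h,jh)$ is at most $Ce^{-(|j|/2)^\gamma}$. Furthermore,
\begin{equation}\label{eq:near}
\Big|1-\int v_\xi\,d\sigma\Big|\le C\exp\{-cN+(C_\beta M+h)\xi^2\}\qquad\text{if }h\xi^2\le c.
\end{equation}
The support of $\sigma$ lies in $\{|x|\le CK^{\beta-1/2},\ |t|\le T\}$, where $T:=C_\beta M+(N+1)h\le CK^{2\beta-1}$.

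\medskip\noindent\emph{Step 3: Tails.}
Let $C':=2C_\beta+32$, and fix an integer $M\ge10$ with $M^{1-\beta}\ge2b(2C')^\beta$. We claim that $\tau_k(\sigma)\le Ce^{-bk^\beta}$ for all $k\ge0$.

For $k<2C'M$, this follows from $\|\sigma\|\le C$. If $C'M2^j\le k<C'M2^{j+1}$ with $1\le j<J$, then
\[
\tau_k(\sigma)\le\sum_{i\ge j}\|H_i\|+\|\lambda\|\le Ce^{-M2^{\beta j}/2}\le Ce^{-bk^\beta}.
\]
If $k\ge C'MK$, remove the atoms of $H_0,\dots,H_{J-1}$ and the points $(\pm\sqrt h,jh)$ with $|j|\le k/16$. These are at most $k$ points. The remaining mass is at most $C\sum_{j>k/16}e^{-(j/2)^\gamma}\le Ce^{-bk^\beta}$.

\medskip\noindent\emph{Step 4: Two hypotheses.}
Fix $\theta_0\in\Theta^\circ$, and let $\nu_0$ be the least eigenvalue of $\Sigma_0$. Put $s:=c_1K^{1/2-\beta}$. Choose $c_1$ so small that $s^2T\le\nu_0/4$ and the image $\tilde\sigma$ of $\sigma$ under $\iota_s$ is supported in $\Theta$. With $\tilde\sigma_\pm$ denoting its positive and negative parts, let
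\[
G_\pm:=c_2\tilde\sigma_\pm+(1-c_2\|\tilde\sigma_\pm\|)\delta_{\theta_0}.
\]
Since $\tau_k(G_\pm)\le c_2\tau_{k-1}(\sigma)$, both measures belong to $\mathcal G_\beta$ for a small constant $c_2$. The test function $\min\{|e_1^\top(\mu-\mu_0)|,s\}$ and Lemma~\ref{lem:cascade}(iii)--(iv) give, for large $J$,
\[
W_1(G_+,G_-)\ge c_2s\big(\tfrac12-2e^{-M}-\|\lambda\|\big)\ge c_2s/4 .
\]

The Fourier transform of $p_{G_+}-p_{G_-}$ at $\xi\in\R^d$ has modulus at most
\[
c_2e^{-\nu_0\|\xi\|^2/2}\Big|\int(v_{s\xi_1}-1)\,d\sigma\Big| .
\]
If $hs^2\xi_1^2\le c$, this is at most $Ce^{-cN-\nu_0\|\xi\|^2/4}$, by \eqref{eq:near} at $s\xi_1$ and at $0$. Otherwise $\|\xi\|^2\ge c'N$, and it is at most $Ce^{-\nu_0\|\xi\|^2/4}$. Fourier inversion gives $\|p_{G_+}-p_{G_-}\|_\infty\le Ce^{-cN}$. The two densities have bounded second moments, so their $L^1$ distance is at most $C\varrho^de^{-cN}+C\varrho^{-2}$ for every $\varrho>0$. It is therefore at most $Ce^{-c''N}$.

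Choose the least $J$ that makes this bound at most $1/n$. Then $N\asymp\log n$ and $s\asymp(\log n)^{-(2\beta-1)/(4\beta)}$. The laws of the sample under $G_+$ and $G_-$ are at total variation distance at most $1/2$. Le Cam's two-point argument bounds the minimax risk below by $W_1(G_+,G_-)/4\ge c_2s/16$.\qed

\subsection{Proof of Theorem~\ref{thm:unbounded}}

\emph{(a) Identifiability.}
Suppose that $G\ne G'$ belong to $\mathcal U_\beta$ and $p_G=p_{G'}$. Interleave their atoms and apply a projection $\pi_\omega$ that is injective on them. This gives a non-zero measure $\sigma=\sum_kc_k\delta_{(y_k,s_k)}$ with
\[
\sum_k|c_k|\le2,\qquad|c_k|\le Ce^{-bk^\beta},\qquad|y_k|=o(k^{\beta-1/2}),\qquad s_k<0,
\]
for some $b>0$. The series for $F_\sigma$ converges uniformly on bounded subsets of $\{\operatorname{Re}z^2\le0\}$, and it vanishes on the imaginary axis by \eqref{eq:cf}. It therefore vanishes on this whole closed double sector.

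Fix $\eta>0$. For large $K$ we have $|y_k|\le\eta\max(k,K)^{\beta-1/2}$ for all $k$. Let $\sigma_K$ consist of the first $K$ terms of $\sigma$, and let $u_K$ be its potential. Put $a:=\eta K^{\beta-1/2}$ and $Z:=b\sqrt K/(2\eta)$. If $\operatorname{Re}z^2=0$ and $|z|\le Z$, then
\[
|F_{\sigma_K}(z)|\le\sum_{k>K}|c_k|e^{Z|y_k|}\le C\sum_{k>K}e^{-bk^\beta/2}\le Ce^{-bK^\beta/4}.
\]
Since $aZ/2=bK^\beta/4$, Lemma~\ref{lem:contour} shows that, for large $K$, Lemma~\ref{lem:confine} applies to $u_K$ with $w=2a$ and $\ell=bK^\beta/5$. Here $Kw^2/\ell^2=100\eta^2/b^2$. Let $K\to\infty$ and use \eqref{eq:basic}. The potential $u$ of $\sigma$ then satisfies $\iint_D|u|\le C\eta^2/b^2$ on every bounded rectangle $D$, with $C$ absolute. As $\eta$ is arbitrary, $u=0$. Hence $\sigma=0$, a contradiction.

\medskip\noindent\emph{(b) Sharpness.}
Take $M=10$ in Lemma~\ref{lem:cascade} and put $\sigma:=\delta_{(0,0)}-\sum_jH_j\ne0$. Each $v_\xi$ is bounded on the strip $\{-C_\beta M\le t\le0\}$, and $\|\rho_j\|\to0$. So $\int v_\xi\,d\sigma=0$ for all $\xi$. In particular, the positive and negative parts $\sigma_\pm$ have equal mass.

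List the atoms in order of $j$, adding zero masses so that $H_j$ occupies exactly $C_\beta M2^j$ places. An atom of $H_j$ then has index $k\asymp2^j$. It has mass $O(e^{-bk^\beta})$ for some $b>0$, and $|x|=O(k^{\beta-1/2})$. For small $s$, the normalized images of $\sigma_+$ and $\sigma_-$ under $\iota_s$ are distinct mixing measures in the enlarged class with the same density.\qed

\section{Auxiliary results and proofs}\label{app:aux}

The first two lemmas convert smallness of $F_\sigma$ into smallness of the potential.

\begin{lemma}\label{lem:contour}
Let $a\ge1$, and let $\sigma$ have compact support in $[-a,a]\times\R$, norm at most $2$, and potential $u$. Put $F^*(r):=\max\{|F_\sigma(z)|:|z|=r,\ \operatorname{Re}z^2=0\}$. For $|x|>a$ and all $t$,
\[
|u(x,t)|+|u_x(x,t)|\le\int_0^\infty(1+r)e^{-|x|r/\sqrt2}F^*(r)\,dr .
\]
In particular, if $F^*\le\varepsilon$ on $[0,Z]$, then $|u|+|u_x|\le C(\varepsilon+e^{-aZ/2})$ for $|x|\ge2a$, with $C$ absolute.
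\end{lemma}

\begin{proof}
Let $\mathcal C$ consist of the rays $\arg z=\pm\pi/4$, oriented upwards. For $x>0$ and all real $t$,
\[
\Gamma(x,t)=\frac1{2\pi i}\int_{\mathcal C}e^{-zx+z^2t}\,dz .
\]
For $t>0$, this follows from Fourier inversion by deforming the imaginary axis onto $\mathcal C$. For $t\le0$, the integral vanishes, as one sees by closing the contour on the right. Hence $u(x,t)=(2\pi i)^{-1}\int_{\mathcal C}e^{-zx+z^2t}F_\sigma(z)\,dz$ for $x>a$. Differentiating under the integral gives the first claim for $x>a$, and the case $x<-a$ is symmetric. For the second claim, use $F^*(r)\le2e^{ar/\sqrt2}$ when $r>Z$.
\end{proof}

\begin{lemma}\label{lem:confine}
Let $u$ be the potential of a measure of norm at most $2$, supported on at most $K$ points. Let $w\ge1$ and $\ell\ge128w$, and suppose that $|u|+|u_x|\le e^{-\ell}$ for $|x|\ge w$. Then, for every bounded rectangle $D$ and with $C$ absolute,
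\[
\iint_D|u|\le CKw^2/\ell^2+|D|e^{-\ell/8}.
\]
\end{lemma}

\begin{proof}
Put $\kappa_i:=2^{-i}\ell/(128w)$, $r_0:=e^{-\ell/8}$ and $r_{i+1}:=r_ie^{-8w\kappa_i}$. Then $r_i\ge e^{-\ell/4}$ for all $i$. Let $T_i:=|\mathcal T_{\kappa_i}(r_i)|$, and let $I$ be the largest integer with $2^I\le e^{3\ell/4}$.

Since $\kappa_0\ge1$, we have $R_{\kappa_i}\le2^i(|u|+|u_x|)$. For $i\le I$ and $|x|\ge w$, this is at most $e^{-\ell/4}$. Also $R_{\kappa_i}\le R_{\kappa_{i+1}}$. So for $i<I$,
\[
\{r_{i+1}<R_{\kappa_i}<r_i\}\subset[-w,w]\times\mathcal T_{\kappa_{i+1}}(r_{i+1}),
\]
and Theorem~\ref{thm:level} gives $T_i\le T_{i+1}/8+\pi K4^i/\kappa_0^2$. Iterating, $T_0\le8^{-I}T_I+2\pi K/\kappa_0^2$.

If $s\ge1$ and no source acts during $[t-s,t)$, then $|u|+|u_x|\le s^{-1/2}$ at time $t$. Taking $s=4^Ie^{\ell/2}$ shows that $T_I\le K4^Ie^{\ell/2}$. Hence $8^{-I}T_I\le2Ke^{-\ell/4}$, and $T_0\le CKw^2/\ell^2$. Finally, $|u|\le r_0$ at times outside $\mathcal T_{\kappa_0}(r_0)$, while $\int|u|\,dx\le2$ at all times.
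\end{proof}

The remaining lemmas are used in the constructions.

\begin{lemma}\label{lem:compress}
Let $Q=[-a,a]\times[t_0,t_1]$.
\begin{enumerate}
\item[(a)] A linear functional $\Lambda$ on $\cH$ with $|\Lambda v|\le A\sup_Q|v|$ is represented by a signed measure on $\partial'Q$ of norm at most $A$. A linear functional with $\Lambda v\ge0$ whenever $v\ge0$ on $Q$ is represented by a non-negative measure on $\partial'Q$.
\item[(b)] There is an absolute integer $C_0$ with the following property. Let $\delta>0$, $m\in\mathbb N$ and $Q^+:=[-a-\delta,a+\delta]\times[t_0-\delta^2/m,t_1]$. For each signed measure $\rho$ on $\partial'Q$ there is a signed measure $H$, supported on at most
\[
C_0m\{1+a/\delta+(t_1-t_0)m/\delta^2\}
\]
points of $\partial'Q$, such that $\|H\|\le\|\rho\|$ and
\[
\Big|\int v\,d(\rho-H)\Big|\le e^{-m}\|\rho\|\sup_{Q^+}|v|,\qquad v\in\cH.
\]
It has the same total mass as $\rho$, and it is non-negative if $\rho$ is.
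\end{enumerate}
\end{lemma}

\begin{proof}
(a) The maximum principle gives $\sup_Q|v|=\sup_{\partial'Q}|v|$, so the Hahn--Banach and Riesz theorems apply. A positive functional satisfies the bound with $A=\Lambda1$. Its representing measure then has mass equal to its norm, and so is non-negative.

(b) Let $\sup_{Q^+}|v|\le1$. The interior gradient estimate \citep[Section~2.3.3]{evans} bounds $|v_x(x,t)|$ by $C/r$ times the supremum of $|v|$ on $[x-r,x+r]\times[t-r^2,t]$. Apply it $l$ times with $r=\delta/l$, for $l=m$ and for $l=2m$. On $Q$ this gives
\[
|\partial_x^mv|\le(Cm/\delta)^m,\qquad|\partial_t^mv|=|\partial_x^{2m}v|\le(2Cm/\delta)^{2m}.
\]
Partition the bottom of $Q$ into intervals of length at most $c\delta$, and its sides into intervals of length at most $c\delta^2/m$. Recall that $m!\ge(m/e)^m$. For a small absolute $c$, Taylor's theorem shows that on each interval $v$ is within $e^{-m}/2$ of a polynomial of degree less than $m$.

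On each interval, Carath\'eodory's theorem lets us replace each of $\rho_+$ and $\rho_-$ by a non-negative measure with at most $m$ atoms and the same moments of orders $0,\dots,m-1$. The resulting signed measure $H$ has all the stated properties.
\end{proof}

\begin{lemma}\label{lem:cascade}
Let $1/2<\beta<1$. There is an integer $C_\beta\ge1$ such that, for every integer $M\ge10$, there are signed measures $H_j,\rho_j$, $j\ge0$, with the following properties.
\begin{enumerate}
\item[(i)] $H_j$ and $\rho_j$ are supported in $\{|x|\le C_\beta M2^{(\beta-1/2)j},\ -C_\beta M\le t\le0\}\setminus\{(0,0)\}$. The supports of $H_0,\dots,H_j$ contain at most $C_\beta M2^j$ points in total.
\item[(ii)] $v(0,0)=\sum_{i<j}\int v\,dH_i+\int v\,d\rho_j$ for all $v\in\cH$.
\item[(iii)] For $j\ge1$, $\|\rho_j\|\le e^{-M2^{\beta j}}$ and $\sum_{i\ge j}\|H_i\|\le2e^{-M2^{\beta j}}$.
\item[(iv)] $H_0$ is a probability measure with $\int\min(|x|,1)\,dH_0\ge1/2$.
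\end{enumerate}
\end{lemma}

\begin{proof}
Put $m_j:=\lceil M2^{\beta(j+1)}\rceil$ and $\delta_j:=M2^{(\beta-1/2)j}$. Let $Q_j:=[-a_j,a_j]\times[-b_j,0]$, where
\[
a_0=b_0=1,\qquad a_{j+1}=a_j+\delta_j,\qquad b_{j+1}=b_j+\delta_j^2/m_j .
\]
Since $1/2<\beta<1$, we have $a_j\le C\delta_j$ and $b_j\le CM$, with $C$ depending only on $\beta$.

By Lemma~\ref{lem:compress}(a), evaluation at the origin is represented by a probability measure $\rho_0$ on $\partial'Q_0$. Given $\rho_j$ on $\partial'Q_j$, Lemma~\ref{lem:compress}(b) with parameters $\delta_j,m_j$ gives $H_j$, which has at most $CM2^j$ atoms. By Lemma~\ref{lem:compress}(a), the functional defined by $\rho_j-H_j$ is represented by a measure $\rho_{j+1}$ on $\partial'Q_{j+1}$ with $\|\rho_{j+1}\|\le e^{-m_j}\|\rho_j\|$. This proves (i)--(iii).

For (iv), take $v=x^2+2t$. Then $\int v\,d\rho_0=0$, so $|\int v\,dH_0|\le e^{-M}\sup_{Q_1}|v|\le1/2$. On $\partial'Q_0$ we have $|x|\le1$ and $x^2-t\ge1$, and hence $3\min(|x|,1)\ge3x^2\ge2+v$. Integrating against $H_0$ gives (iv).
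\end{proof}

\begin{lemma}\label{lem:lattice}
Let $0<\gamma<1$. There are $c,C>0$ with the following property. For $h>0$, $N\in\mathbb N$, $(x,t)\in\R^2$ and $q:=\lfloor t/h\rfloor$, there is a signed measure $\lambda_{x,t}$ on the points $(\pm\sqrt h,(q+j)h)$, $|j|\le N$, depending measurably on $(x,t)$. Its masses are at most $Ce^{|x|/\sqrt h-|j|^\gamma}$ in absolute value, and
\[
\Big|v_\xi(x,t)-\int v_\xi\,d\lambda_{x,t}\Big|\le C\exp\{|x|/\sqrt h-cN-qh\xi^2\}\qquad\text{if }h\xi^2\le c.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction.}
By scaling and translation, assume $h=1$ and $0\le t<1$. With $z=i\xi$ and $\zeta=e^{z^2}$, we have $v_\xi(\pm1,j)=e^{\pm z}\zeta^j$ and
\[
v_\xi(x,t)=f_+(\zeta)e^z+f_-(\zeta)e^{-z},\qquad f_\pm(\zeta):=e^{tz^2}\,\frac{\sinh((1\pm x)z)}{\sinh2z}.
\]
The last expression is even and holomorphic in $z$ on $\{|z|\le1\}$, where it is bounded by $Ce^{|x|}$. So $f_\pm$ is holomorphic on $\{|\zeta-1|<1/2\}$, obeys the same bound, and is real for real $\zeta$.

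It therefore suffices to prove the following. If $f$ is holomorphic with $|f|\le1$ on this disc, then there are coefficients $|\alpha_j|\le Ce^{-|j|^\gamma}$, depending linearly and continuously on $f$, such that
\[
\Big|f(\zeta)-\sum_{|j|\le N}\alpha_j\zeta^j\Big|\le Ce^{-cN}
\]
on a fixed neighborhood of $1$. The real parts of these coefficients then give the masses.

\medskip\noindent\emph{Step 2: Splitting.}
Fix a cut-off $\chi$ on the unit circle that equals one for $|\zeta-1|\le1/4$ and zero for $|\zeta-1|\ge1/3$. Take it in a Gevrey class of order $s\in(1,1/\gamma)$. The $l$th angular derivative of $\chi f$ is then at most $C^{l+1}(l!)^s$, so its Fourier coefficients satisfy $|g_j|\le Ce^{-|j|^\gamma}$. Put
\[
g_+(\zeta):=\sum_{j\ge0}g_j\zeta^j,\qquad g_-(\zeta):=\sum_{j\ge1}g_{-j}\zeta^j,\qquad|\zeta|\le1.
\]
On the arc where $\chi=1$ we have $g_+(\zeta)+g_-(1/\zeta)=f(\zeta)$. By Morera's theorem, this identity extends both $g_+$ and $g_-$ holomorphically to
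\[
U:=\{|\zeta|<1\}\cup\{|\zeta-1|<1/6\}.
\]
The extensions are continuous and bounded by $C$ on $\bar U$, and the identity persists near $1$.

\medskip\noindent\emph{Step 3: Euler summation.}
For $g=g_\pm$, let $P$ be the average of the Taylor polynomials of $g$ at $0$ of degrees $l=0,\dots,N$, with weights $2^{-N}\binom Nl$. Its coefficients are no larger in modulus than those of $g$. Averaging Cauchy's formula for the Taylor remainder gives
\[
g(\zeta)-P(\zeta)=\frac1{2\pi i}\oint_{\partial U}\frac{g(y)}{y-\zeta}\,\frac\zeta y\Big(\frac{1+\zeta/y}2\Big)^Ndy,\qquad\zeta\in U.
\]
On $\partial U$ we have $|y|\ge1$ and $y\ne1$, so $|1+1/y|<2$. By compactness, $|g-P|\le Ce^{-cN}$ on a fixed neighborhood of $1$. If $P_\pm$ are the two polynomials so obtained, then $P_+(\zeta)+P_-(1/\zeta)$ is the required approximation.
\end{proof}

\end{document}
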